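# Identifying Business Sectors at the Information Limit in a Market with Turnover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms enter and leave the stock market. We analyze a factor model with many sectors in which stocks have different lifetimes and unknown loadings, and we determine which stocks can be assigned to their sectors by any method. These are the stocks whose squared loading times lifetime exceeds an explicit threshold. When the sector factors have power-law tails and the market record is long enough, we reach this threshold in polynomial time from returns alone: a rare jump exposes the members of a sector on one date, and their labels are passed on to earlier and later firms. For $K$ sectors of $m$ stocks, the lifetime required is shorter by a factor $\min(K,m)$, up to logarithms, than in the best polynomial-time results for a fixed set of firms.

---

A supercooled liquid can stay liquid long after the crystal has become the stable phase. It freezes when a rare fluctuation forms a nucleus, from which a front advances through the sample. Inference problems have metastable states too, in which the data determine a hidden structure that no known fast algorithm finds. Can the stock market supply its own nucleus and its own front?

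Gopikrishnan *et al.* [1] found that the leading eigenvectors of the cross-correlation matrix of returns pick out business sectors. They kept only the firms that survive the whole period, and later models and recovery theorems also concern a fixed set of firms [2,3]. Take $K$ sectors of $m$ stocks, observed on $\ell$ dates, with correlation $x/m$ inside a sector and $x$ of order one. Eigenvalues leave the noise band when $\ell>mK/x^2$ [4,5], and comparing pairs of stocks works when $\ell$ is of order $m^2$, up to logarithms. For Gaussian data, Even, Giraud, and Verzelen [6] showed that exhaustive search needs only $\ell$ of order $m\ln K$. They also showed that low-degree polynomials, a standard proxy for fast algorithms, fail up to the shorter of the first two lengths, within logarithms. A gap remains when entries are missing at random [7].

We show that the gap closes when the missing entries are those caused by listing and delisting. The mechanism is threshold saturation, known from spatially coupled codes [8] and used as a proof device in rank-one matrix estimation [9]. There the coupling and the seed are put in by design. Here turnover provides the coupling and fat tails provide the seed. We also find the exact threshold for a heterogeneous market and prove a matching impossibility result.

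We let $K\to\infty$ and write $\Lambda\equiv\ln K$. A size parameter $m$ lies between two fixed positive powers of $K$, and time is measured in units of $T\equiv m\Lambda$ dates. There are finitely many types of stock. Type $a$ is given by fixed positive numbers $(w_a,\tau_a,\nu_a)$, with distinct pairs $(w_a,\tau_a)$. A stock $i$ of this type has loading $b_i=\sqrt{w_a/m}$ and is listed for $\ell_i=\tau_aT$ consecutive dates, its *life*. In each unit of time, $\nu_amK$ such stocks are listed at evenly spread times $t_i$. Listing continues for $\Gamma$ units, where $\Gamma\to\infty$ is at most a fixed power of $K$. The total number of stocks is $n\asymp mK\Gamma$.

During its life, stock $i$ has returns

$$G_i(t)=\beta_iM(t)+\sigma_iX_i(t),\qquad X_i(t)=b_iF_{z_i}(t)+\xi_i(t).\tag{1}$$

The sector labels $z_i$ are uniform on $\{1,\dots,K\}$, and the $\xi_i(t)$ are standard normal. The sector factors $F_k(t)$ have a fixed law with mean 0 and variance 1. All these variables are independent. The market return $M(t)$ is an observed, nonrandom series. We assume that $|M(t)|$, $|\beta_i|$, $\sigma_i$, and $1/\sigma_i$ are bounded, and that $\sum_tM(t)^2\ge cT$ over every life. Throughout, $c$ and $C$ denote positive constants. We know the law of $F$ and the table of types, but not the $z_i$, $b_i$, $\beta_i$, or $\sigma_i$.

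How much information does a sector carry? Summing $b_jX_j$ over some of its members gives $Y=xF+\sqrt x\,Z$, where $Z$ is standard normal and $x=\sum b_j^2$ is their *weight*. Let $\Phi(x)$ be the relative entropy of $\sqrt x\,F+Z$ with respect to $Z$. It is known [10] that

$$\Phi(x)=\tfrac x2-I(F;Y),\qquad \Phi'(x)=\tfrac12E\big[E(F|Y)^2\big],\tag{2}$$

where $I$ is the mutual information. The derivative $\Phi'$ is continuous and nondecreasing, with $\Phi'(0)=0$ and $\Phi'\le\frac12$.

Put $v_a\equiv w_a\tau_a$. For a set $A$ of types, let $x_A\equiv\sum_{a\in A}\nu_av_a$ and $\nu_A\equiv\sum_{a\in A}\nu_a$, and define

$$U(A)\equiv\Phi(x_A)-\nu_A.\tag{3}$$

This compares the information in the returns with the entropy of the labels. We assume, as is generic, that $U$ has a unique maximizer $A^*$, and we set $x^*\equiv x_{A^*}$. Stocks with type in $A^*$ are called *visible* and the others *hidden*. Add or remove one type from $A^*$ and use the convexity of $\Phi$. This shows that a stock is visible exactly when

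$$b_i^2\,\ell_i\,\Phi'(x^*)>\ln K,\tag{4}$$

and that hidden stocks satisfy the strict reverse inequality. We call a stock *placed* if it is in the right group after the best one-to-one matching of the output groups with the sectors.

**Theorem.**

*(a) Suppose that $P(|F|>u)\asymp u^{-\alpha}$ as $u\to\infty$ for some $\alpha>2$, and that*

$$\Gamma T\ge\Lambda^2\max\{K,(m\Lambda^2)^{\alpha/2}\}.\tag{5}$$

*Then an algorithm that reads only the returns, and runs in time polynomial in $n$, places all but $o(n)$ visible stocks with probability tending to one.*

*(b) The same holds for every law of $F$, and without (5), if we are given the sectors and loadings of the stocks alive at one time in $[\max_a\tau_a,\Gamma]$.*

*(c) For every law of $F$ and every method, the expected number of hidden stocks placed is $o(n)$. This remains so if the method is given all $b_i,\beta_i,\sigma_i$, the labels of all visible stocks, and any further information of entropy $o(n\Lambda)$.*

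Part (a) covers the inverse cubic law, $\alpha=3$ [11]. The labels supplied in (b) are a vanishing fraction of the total. For a single type with $m$ stocks per sector ($\nu\tau=1$, $w=x$), the transition from almost no stocks to almost all stocks occurs at the lifetime

$$\ell^*=\frac{m\ln K}{\Phi(x)}\le\frac{2m\ln K}{x-\ln(1+x)}.\tag{6}$$

The inequality follows from $I(F;Y)\le\frac12\ln(1+x)$, and it is an equality for Gaussian factors. For small $x$ the right side is $4m\ln K/x^2$, the information threshold predicted for a fixed set of firms in Ref. [5].

We first ask in what order the stocks should be classified. Suppose that the already labeled members of a sector have weight $x(s)$ at time $s$. We define the *gain* of a stock of type $a$ as

$$g\equiv w_a\int_{\rm life}\Phi'(x(s))\,ds.\tag{7}$$

We shall see that $g\Lambda$ is the evidence available on its label. With one type and stocks taken in order of listing, $x(s)$ falls linearly from $x$ to 0, so $g=\tau\Phi(x)$. Thus $g>1$ is the condition $\ell>\ell^*$.

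With several types, the gain must be shared among them, as rates are shared among users of a multiple-access channel [12]. Take a set $A_0$ of types and a labeled background of constant weight $x_0$. Give each type a delay $d_a$, and order the stocks by the *key* $t_i+d_a$, breaking ties by a fixed rule. Measure the time $s$ from the key of the current stock. Its life is then $[-d_a,\tau_a-d_a]$, and the background and its predecessors have weight

$$x_d(s)=x_0+\sum_{e\in A_0}\nu_ew_e\min\{\tau_e,(\tau_e-d_e-s)_+\}.\tag{8}$$

Let $g_a(d)$ be the resulting gain. For $y>0$, put $U_y(A)\equiv\Phi(x_0+x_A)-\Phi(x_0)-y\nu_A$.

**Lemma 1.** *(i) If $U_y(A_0)>U_y(A)$ for all $A\subsetneq A_0$, some $d\ge0$ gives $g_a(d)\ge y$ for all $a\in A_0$. (ii) If $U_y(A)<0$ for all nonempty $A\subseteq A_0$, some $d\le0$ gives $g_a(d)\le y$ for all $a\in A_0$.*

*Proof.* Define

$$V(d)\equiv\int\big[\Phi(x_{d=0}(s))-\Phi(x_d(s))\big]ds-y\sum_a\nu_ad_a.$$

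Differentiation gives $\partial V/\partial d_a=\nu_a[g_a(d)-y]$. Replace each ramp in (8) by the step $\tau_e\mathbf 1\{s<-d_e\}$. Since $\Phi$ is Lipschitz, this changes $V$ by an amount bounded uniformly in $d$. With $A_s\equiv\{e:d_e<-s\}$, we obtain

$$V(d)=\int\big[U_y(A_0)\mathbf 1\{s<0\}-U_y(A_s)\big]ds+O(1).$$

In case (i) with $d\ge0$, the integrand is at least a positive constant for $-\max_ad_a<s<0$ and vanishes elsewhere. Hence $V$ attains a minimum on $d\ge0$, where all its partial derivatives are nonnegative. In case (ii) with $d\le0$, the same bound holds for $0<s<\max_a|d_a|$. Hence $V$ attains a minimum on $d\le0$, where all its partial derivatives are nonpositive. ∎

We next turn the gain into a test, in the manner of successive decoding [13]. Choose a smooth, compactly supported function $\psi(s,y)$. Form the series $u(t)=\psi(s,Y(t))$ over the life of stock $i$, and compute $\langle X_i,u\rangle/\|u\|$. If $i$ belongs to the sector and the weight converges to $x(s)$, Chebyshev's inequality shows that this statistic, divided by $\sqrt\Lambda$, converges in probability to

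$$\mu=\sqrt{w_a}\;\frac{\int E[F\psi(s,Y_s)]\,ds}{\big(\int E[\psi(s,Y_s)^2]\,ds\big)^{1/2}},\qquad Y_s=x(s)F+\sqrt{x(s)}\,Z.\tag{9}$$

Such functions $\psi$ approximate $E(F|Y_s)$ in mean square. By (2) and (7), we can therefore bring $\mu$ as close as we wish to $\sqrt{2g}$.

Apply Lemma 1(i) with $A_0=A^*$, $x_0=0$, and $y$ slightly above 1. We obtain delays $d_a\ge0$ and functions $\psi_a$ with $\mu_a>\sqrt2$ for all visible types. Fix $\gamma>0$ so small that $\mu_a>\sqrt2+3\gamma$, and that $\mu_a|\sqrt{w_e/w_a}-1|>2\gamma$ for every other type $e$ with $\tau_e=\tau_a$.

The algorithm first removes the market. It clips each $G_i$ at $\pm m^{1/5}$, regresses it on $M$ over its life, and divides the residual by its root mean square $\hat\sigma_i$. Call the result $R_i$ and the regression slope $\hat\beta_i$.

A *seed* is the list of members of one sector $k$ alive at a time $t_0$, together with their types. A *run* grows the seed as follows.

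1. Accept the visible stocks of the seed.
2. Give every stock listed after $t_0$ one trial for each visible type $a$ that has its lifetime, with key $t_i+d_a$. Take the trials in order of key, up to $\Gamma$, skipping stocks already accepted.
3. At a trial, form $Y=\sum_j\hat b_jR_j$ over the accepted stocks with smaller keys, each counting as zero outside its life. Here $\hat b_j$ is the loading of the type under which $j$ was accepted. Put $u=\psi_a(s,Y)$ and $S_i=\langle R_i,u\rangle/\|u\|$. Accept $i$ as type $a$ if $u\ne0$ and $|S_i/\sqrt\Lambda-\mu_a|\le\gamma$.
4. Repeat with time reversed for the stocks delisted before $t_0$, stopping a bounded distance from the start of the record.

Why do errors not accumulate as the front advances? We prove the following statement, treating the forward direction since the backward one is symmetric.

**Lemma 2.** *With probability tending to one, every run from a true seed at a time in $[\max_a\tau_a,\Gamma]$ returns the visible members of its sector, with $o(m\Gamma)$ errors.*

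*Proof.* Fix a small $\delta>0$. The constants $C$ below do not depend on $\delta$. A *window* is a time interval of length $2\max_a\tau_a$. Norms and scalar products are taken over one life. Let $\hat M_i$ be the unit vector along $M$ on the life of $i$, and let $P_i$ be the projection orthogonal to it. Define

$$\tilde F\equiv F\,\mathbf 1\{|F|\le m^{2/3}\},\qquad \tilde X_i\equiv b_i\tilde F_{z_i}+\xi_i,$$

$$\zeta_i\equiv1+|\langle\xi_i,\hat M_i\rangle|+\big|\|\xi_i\|^2-\ell_i\big|/\sqrt{\ell_i}.$$

*Typical events.* Each bound below fails with probability less than any prescribed power of $1/K$, once its constant is large enough. There are polynomially many instances, so all of them hold together with probability $1-o(1)$.

- **(E1)** In every subinterval of a window, the number of listings of each type in each sector is within $o(m)$ of its mean. This is the binomial Chernoff bound.
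- **(E2)** In one life, $F_k\ne\tilde F_k$ on at most $C$ dates, since each date has probability at most $m^{-4/3}$. Chernoff bounds give $\|\tilde F_k\|^2\le Cm^{4/3}\Lambda$ and $\|\tilde F_k\|_1\le CT$.
- **(E3)** Gaussian and chi-square bounds give $|\xi_i(t)|\le C\sqrt\Lambda$, $\zeta_i\le C\sqrt\Lambda$, $\|\xi_i\|_1\le CT$, and $|\langle\xi_i,\tilde F_k\rangle|\le C\sqrt\Lambda\|\tilde F_k\|$. The $\zeta_j$ are independent and uniformly subexponential, so their sum over the members of one sector listed in a window is at most $Cm$.
- **(E4)** Given the labels, each sum over dates used below that has independent terms bounded by $C(1+|\tilde F|)$ is within $Cm^{2/3}\Lambda=o(T)$ of its mean, by Bernstein's inequality. Since $|E\tilde F|\le m^{-2/3}$, this gives $b_i\langle\tilde F_k,\hat M_i\rangle=o(1)$.
- **(E5)** Take any set of at most $\delta m$ stocks, and any coefficients $c_j$ that are differences of two admissible loadings, zero included. Then $\|\sum_jc_j\xi_j\|_1\le C\sqrt\delta\,T$. For one choice, the entries are independent Gaussians of variance at most $C\delta$, so the bound fails with probability at most $e^{-T}$. There are at most $e^{C\delta T}$ choices.

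*Removal of the market.* By (E2) and (E3), the clipped return is $\beta_iM+\sigma_i(\tilde X_i+f_i)$, where $f_i$ has at most $C$ nonzero entries, each $O(m^{1/5})$. The bounds above give $\|P_i(\tilde X_i+f_i)\|^2=\|\xi_i\|^2+O(m^{2/5})$. Therefore, with $\kappa_i\equiv\sigma_i/\hat\sigma_i$,

$$R_i=\kappa_iP_i(\tilde X_i+f_i),\qquad|\kappa_i-1|\le\frac{C\zeta_i}{\sqrt T},\qquad\|R_i-\tilde X_i\|_1\le C\zeta_i\sqrt T.\tag{10}$$

*One trial.* Consider a trial of stock $i$ as type $a$. Let $Y^\circ=\sum_jb_j\tilde X_j$ be the ideal sum, taken over the true visible members of sector $k$ with smaller keys, and put $u^\circ=\psi_a(s,Y^\circ)$. Every such member that overlaps $i$ either belongs to the seed or was listed after $t_0$, and so has already had its trial. By (E1), the weight of $Y^\circ$ converges uniformly to (8). By (E4), $\|u^\circ\|^2/T$ and $\langle\tilde F_k,u^\circ\rangle/T$ converge to the two integrals in (9), while $\langle\tilde F_l,u^\circ\rangle=o(T)$ for $l\ne k$.

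Suppose that at most $\delta m$ of the stocks overlapping $i$ have so far been decided wrongly. Then

$$Y-Y^\circ=\sum_{j\ {\rm accepted}}\hat b_j(R_j-\tilde X_j)+\sum_jc_j\tilde X_j,$$

with $c_j$ as in (E5). By (10) and (E3), the first sum has 1-norm at most

$$C\sqrt{T/m}\,\big(m+\delta m\sqrt\Lambda\big)=CT\big(\Lambda^{-1/2}+\delta\big).$$

In the second sum, the factors contribute at most $C\delta T$ and the noise at most $C\sqrt\delta\,T$. Since $\psi_a$ is Lipschitz, $\|u-u^\circ\|_1\le C\sqrt\delta\,T$ for large $K$. Since $\psi_a$ is bounded, $\|u\|^2$ differs from $\|u^\circ\|^2$ by at most $C\sqrt\delta\,T$.

Now split $\tilde F_l$ at the level $\delta^{-1/4}$. By (E4), the part above this level has 1-norm at most $C\delta^{1/4}T$. Thus $|\langle\tilde F_l,u-u^\circ\rangle|\le C\delta^{1/4}T$ for every $l$. Inserting these bounds in (10), for a stock of true type $e$ we find

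$$\frac{S_i}{\kappa_i\sqrt\Lambda}=\mathbf 1\{z_i=k\}\sqrt{\frac{w_e}{w_a}}\,\mu_a+\frac{N_i}{\sqrt\Lambda}+O(\delta^{1/4})+o(1),\tag{11}$$

where $N_i\equiv\langle\xi_i,P_iu\rangle/\|u\|$, taken as 0 if $u=0$, and $\kappa_i=1+o(1)$.

Call the trial a *fluke* if $z_i=k$ and $|N_i|>\gamma\sqrt\Lambda/2$, or if $z_i\ne k$ and $N_i>(\sqrt2+\gamma)\sqrt\Lambda$. For small $\delta$, Eq. (11) and the choice of $\gamma$ show that a trial without a fluke is decided correctly. That is, it accepts exactly when $z_i=k$ and $e=a$.

*Counting flukes.* Condition only on the labels and the factors. If $u$ is independent of $\xi_i$, then $N_i$ is a centered Gaussian of variance at most 1. A fluke then has probability at most $\pi_i$, where $\pi_i=2K^{-\gamma^2/8}$ for members of sector $k$ and $\pi_i=K^{-1-\gamma}$ for other stocks.

To handle repeated trials, fix distinct stocks and one trial for each. Consider a modified run in which the earlier trials of these stocks are recorded as rejections without being computed. If all the chosen trials take place in the true run, the two runs coincide. In the modified run, the noise of each chosen stock is unused until its chosen trial. Successive conditioning shows that all the chosen trials take place and are flukes with probability at most $\prod_i\pi_i$.

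Among the stocks listed in one window, $\sum_i\pi_i\le CmK^{-c}$. The probability that $J=\lceil\delta m\rceil$ of them have a fluke is therefore at most

$$(CmK^{-c})^J/J!\le(CK^{-c}/\delta)^J.$$

This is smaller than any power of $1/K$. With probability $1-o(1)$, every window of every run thus has at most $\delta m$ stocks with a fluke.

Induction over the trials now shows that the hypothesis of (11) always holds, and that only stocks with a fluke are decided wrongly. A run makes at most $C\delta m\Gamma$ such errors and misses $O(m)$ members near the ends of the record. Since $\delta$ is arbitrary and the algorithm does not depend on it, the lemma follows. ∎

Part (b) follows by making one run per sector and discarding the stocks claimed twice.

Where do the seeds come from when no labels are given? We inspect the *unclipped* residuals. On the typical events above,

$$\hat X_i(t)\equiv\frac{G_i(t)-\hat\beta_iM(t)}{\hat\sigma_i}=(1+o(1))\,b_iF_{z_i}(t)+O(\sqrt\Lambda).\tag{12}$$

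Put $\theta\equiv\max\{\Lambda,K^{1/\alpha}m^{-1/2}\}$ and $\varrho\equiv\sqrt{w_{\max}/w_{\min}}$. Let $m_0\equiv m\sum_a\nu_a\tau_a$ be the mean number of living stocks per sector. Call a date, at a time in $[\max_a\tau_a,\Gamma]$, a *nucleus* if no $|\hat X_i(t)|$ lies in $(\theta,2\varrho\theta]$ and the number of values above $\theta$ is between 1 and $3m_0/2$.

At a nucleus, any stock above $\theta$ is above $2\varrho\theta$. By (12), all living members of its sector are then above $\theta$. The size condition and (E1) leave room for only one sector. Within that sector, $|\hat X_i|/\max_j|\hat X_j|=\sqrt{w_a/w_{\max}}+o(1)$, which together with the lifetime determines the type. Every nucleus therefore yields a true seed.

Conversely, a date is a nucleus for sector $k$ if

$$|F_k|>3\varrho\theta\sqrt{m/w_{\min}}\qquad\text{and}\qquad|F_l|<\tfrac12\theta\sqrt{m/w_{\max}}\quad\text{for all }l\ne k.$$

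Since $(\theta\sqrt m)^{-\alpha}\le1/K$, this has probability at least

$$c\,(\theta\sqrt m)^{-\alpha}(1-C/K)^K\ge c'\big/\max\{K,(m\Lambda^2)^{\alpha/2}\}.$$

By (5), the probability that some sector never has such a date is at most $Ke^{-c\Lambda^2}+o(1)=o(1)$.

We make a run from every nucleus. By Lemma 2, two outputs share more than half their stocks exactly when they come from the same sector. We keep one output from each class and discard the stocks claimed twice. There are at most $\Gamma T$ runs, each with $O(n)$ trials of polynomial cost. This proves (a).

The jumps by themselves label few stocks. A nucleus requires $|F_k|\ge c\sqrt m\Lambda$, which by Chebyshev's inequality occurs during a given life with probability $O(1/\Lambda)$. Almost all stocks are reached by the front.

Could a slower method do better? To prove (c), we may assume that the $X_i$ are observed. Let $B$ be a fixed set of stocks, not containing $i$, whose mean weight per sector converges to $x(s)$ during the life of $i$. Let $g$ be the gain (7), and define the likelihood ratios

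$$L_k\equiv p(X_i\,|\,X_B,z_B,z_i=k)\big/p(X_i).$$

For $k\ne z_i$, the data of sector $k$ are independent of $X_i$ and of the data of sector $z_i$. Averaging over the data of sector $k$ therefore gives

$$E[L_k\,|\,z,X_i,L_{z_i}]=1\qquad(k\ne z_i).\tag{13}$$

**Lemma 3.** $E\,|\ln L_{z_i}-g\Lambda|=o(\Lambda)$.

*Proof.* Let $\iota$ be $\ln L_{z_i}$ with the denominator $p(X_i)$ replaced by the standard normal density. Under the law in its numerator, any log-likelihood ratio has a negative part of mean at most 1. The difference $\iota-\ln L_{z_i}$ is such a ratio, with mean $\ell_i\Phi(b_i^2)=o(\Lambda)$. It is therefore enough to treat $\iota$.

Let $\hat x(t)$ be the actual weight of $B$ in sector $z_i$. The chain rule for relative entropy gives

$$E\iota=E\sum_t\big[\Phi(\hat x(t)+b_i^2)-\Phi(\hat x(t))\big]=(g+o(1))\Lambda.$$

If $g=0$, we are done. Otherwise, take any $\mu'$ with $0<\mu'<\sqrt{2g}$. By (9), a suitable statistic exceeds $\mu'\sqrt\Lambda$ with probability tending to one. If $X_i$ is replaced by independent standard normal noise, the same event has probability at most $K^{-\mu'^2/2}$. Changing measure gives

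$$P(\iota\le g'\Lambda)\le o(1)+K^{g'-\mu'^2/2}.$$

This tends to zero for every $g'<g$, once $\mu'$ is close enough to $\sqrt{2g}$. Hence $E(g\Lambda-\iota)_+=o(\Lambda)$, and the value of the mean gives the claim. ∎

We now bound the information on a sparse subset of the hidden labels [14]. Let $B^*$ be the set of visible stocks and $z^*$ their labels, and let $x'$ be the weight of the hidden types. Fix a large integer $q$. Let $Q$ contain every $q$th stock of each hidden type, and put $B_0\equiv B^*\cup Q$. The $o(n)$ stocks near the ends of the record contribute $O(\Lambda)$ each to the sums below, and we absorb them in the error terms.

Since $A^*$ is the unique maximizer of $U$, the hidden types satisfy the hypothesis of Lemma 1(ii) with $x_0=x^*$ and $y=1$. The inequalities are strict, so for large $q$ they still hold with $x_0=x^*+x'/q$ and rates $(1-1/q)\nu_a$. The stocks outside $B_0$ can thus be ordered so that each has gain at most 1 with respect to the set $B_i$ consisting of $B_0$ and its predecessors.

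Write $h$ for differential entropy. Jensen's inequality, Eq. (13), and Lemma 3 give

$$h(X_i)-h(X_i|X_{B_i},z_{B_i})=E\ln\Big(\frac1K\sum_kL_k\Big)\le E\ln\Big(1+\frac{L_{z_i}}K\Big)=o(\Lambda).$$

Using the chain rule and the fact that conditioning lowers entropy, we obtain

$$h(X|z_{B_0})\ge h(X_{B_0}|z_{B_0})+\sum_{i\notin B_0}h(X_i)-o(n\Lambda),$$

$$h(X|z^*)\le h(X_{B^*}|z^*)+\sum_{i\notin B^*}h(X_i).$$

Given the labels, different sectors and dates are independent. A block of weight $x$ has relative entropy $\Phi(x)$ with respect to pure noise. For $B=B^*$ or $B_0$, with mean weight $x_B$, it follows that

$$\sum_{i\in B}h(X_i)-h(X_B|z_B)=K\Gamma T\,\Phi(x_B)+o(n\Lambda),$$

where we used $\sum_i\ell_i\Phi(b_i^2)=o(n\Lambda)$. Subtracting, and using the convexity of $\Phi$, we find

$$\begin{aligned}I(z_Q;X|z^*)&\le K\Gamma T\big[\Phi(x^*+x'/q)-\Phi(x^*)\big]+o(n\Lambda)\\&\le\Lambda\,\Phi'(x^*+x'/q)\sum_{i\in Q}v_i+o(n\Lambda),\end{aligned}\tag{14}$$

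where $v_i$ is the value of $v_a$ for the type of $i$.

Let $W$ be the further information given to the method. We include in $W$ the best matching of groups with sectors, whose entropy is at most $K\ln(n+1)=o(n\Lambda)$. Write $H$ for discrete entropy. Equation (14) implies

$$\sum_{i\in Q}H(z_i|X,z^*,W)\ge\Lambda\sum_{i\in Q}\big[1-v_i\Phi'(x^*+x'/q)\big]-o(n\Lambda).\tag{15}$$

For a bound in the other direction, apply Lemma 3 with $B=B^*$. A hidden stock then has gain $g_i=v_i\Phi'(x^*)<1$. For any fixed $\eta>0$, the list $\{k:L_k\ge K^{g_i-\eta}\}$ contains $z_i$ with probability tending to one. By (13) and Markov's inequality, it has at most $K^{1-g_i+2\eta}$ entries with probability tending to one.

Let $p_i$ be the probability that the method places stock $i$. We can describe $z_i$ by first stating which of three cases occurs: the method is right, it is wrong but $z_i$ is in a list of that size, or neither. Letting $\eta\to0$ gives

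$$H(z_i|X,z^*,W)\le(1-p_i)(1-g_i)\Lambda+o(\Lambda).\tag{16}$$

Combine (15) and (16), and sum over the $q$ disjoint choices of $Q$. The result is

$$\sum_{i\ {\rm hidden}}p_i(1-g_i)\le Cn\big[\Phi'(x^*+x'/q)-\Phi'(x^*)\big]+o(n).$$

The factors $1-g_i$ are bounded away from zero and $\Phi'$ is continuous. Letting first $K\to\infty$ and then $q\to\infty$ gives $\sum_ip_i=o(n)$, which proves (c). ∎

These are asymptotic theorems about the model (1), and we have analyzed no market data. They assume independent sector factors, Gaussian firm-specific noise, a bounded market return, and knowledge of the factor law and the table of types. Condition (5) asks for a long market history, although each firm is short-lived. For $\alpha=3$ it amounts to about $\max(\sqrt m,K/m)$ lifetimes, up to logarithms. Our results do not contradict the hardness bounds of Refs. [6,7], which concern markets without turnover, and for Gaussian factors we still need the one labeled date of part (b).

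In summary, Eq. (4) separates the stocks whose sector can be found from those whose sector cannot. In a market with turnover and power-law tails, almost all stocks on the first side of this boundary can be classified from returns in polynomial time. The firms that do not survive the whole record are the ones that carry the sector labels from one period to the next.

---

[1] P. Gopikrishnan, B. Rosenow, V. Plerou, and H. E. Stanley, arXiv:cond-mat/0011145.

[2] Models with one factor per sector appear in J. D. Noh, Phys. Rev. E **61**, 5981 (2000), and L. Giada and M. Marsili, Phys. Rev. E **63**, 061101 (2001).

[3] F. Bunea, C. Giraud, X. Luo, M. Royer, and N. Verzelen, arXiv:1508.01939; X. Chen and Y. Yang, arXiv:2001.01194; B. Zhang, G. Pan, Q. Yao, and W. Zhou, arXiv:2101.01908.

[4] J. Baik, G. Ben Arous, and S. Péché, Ann. Probab. **33**, 1643 (2005).

[5] T. Lesieur, C. De Bacco, J. Banks, F. Krzakala, C. Moore, and L. Zdeborová, arXiv:1610.02918. For rigorous bounds, see J. Banks *et al.*, arXiv:1607.05222.

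[6] B. Even, C. Giraud, and N. Verzelen, arXiv:2402.18378 and arXiv:2506.13647. Their dimension, number of points, and squared separation are our $\ell$, $mK$, and $\ell x/m$. Their low-degree bound then applies for $\ell<x^{-2}\min\{mK,\,m^2/\ln^{18}(mK)\}$.

[7] B. Even, arXiv:2612.03565.

[8] S. Kudekar, T. Richardson, and R. Urbanke, IEEE Trans. Inf. Theory **57**, 803 (2011). The nucleation picture follows F. Krzakala, M. Mézard, F. Sausset, Y. F. Sun, and L. Zdeborová, Phys. Rev. X **2**, 021005 (2012). Labels are also spread from a seed in spatial graph models; see J. Gaudio, X. Niu, and E. Wei, Proc. SODA (2024). For the use of a few revealed labels with many communities, see V. Kanade, E. Mossel, and T. Schramm, arXiv:1404.6325.

[9] J. Barbier, M. Dia, N. Macris, F. Krzakala, T. Lesieur, and L. Zdeborová, arXiv:1606.04142.

[10] D. Guo, S. Shamai, and S. Verdú, IEEE Trans. Inf. Theory **51**, 1261 (2005); D. Guo, Y. Wu, S. Shamai, and S. Verdú, *ibid.* **57**, 2371 (2011). For an input of finite variance, $dI/dx$ is half the minimum mean-square error, which is continuous and nonincreasing on $x\ge0$.

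[11] P. Gopikrishnan, M. Meyer, L. A. N. Amaral, and H. E. Stanley, Eur. Phys. J. B **3**, 139 (1998).

[12] B. Rimoldi, IEEE Trans. Inf. Theory **47**, 2432 (2001); A. J. Grant, B. Rimoldi, R. L. Urbanke, and P. A. Whiting, *ibid.* **47**, 873 (2001).

[13] A. Joseph and A. R. Barron, IEEE Trans. Inf. Theory **60**, 919 (2014).

[14] The Jensen step in this bound is the standard soft-covering argument; see P. Cuff, IEEE Trans. Inf. Theory **59**, 7071 (2013). Deducing non-recovery from the slope of the mutual information is in the spirit of G. Reeves, J. Xu, and I. Zadik, Proc. COLT (2019).
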